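\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal G}
\renewcommand{\P}{\mathcal P}
\newcommand{\B}{\mathcal B}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf A GKM theorem for cohomology theories\\[1mm] without complex orientations}
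\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Goresky, Kottwitz and MacPherson recover the equivariant cohomology of a suitable $T$-space from its orbits of dimension zero and one. Harada, Henriques and Holm extended this to complex oriented theories and to Kac-Moody flag varieties. We remove the orientation. For a large class of theories $E$, we show that $E_T^*(X)$ is detected on the orbits of dimension less than $k$, and that its image is determined by the orbits of dimension less than $2k$. The integer $k$ depends on $E$, but not on the space or the torus. It is $3$ for real $K$-theory. For $K(n)$-local theories with $p-1\nmid n$ one may take $k=n^2+1$, which is optimal at large primes. We also prove a converse: a Borel theory admits such a bound if and only if it is $MU$-nilpotent. It follows that the telescope conjecture at height $n$ is equivalent to a localization theorem for torus actions.
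\end{quote}}

\section{Introduction and Background}

We determine which generalized cohomology theories allow the equivariant cohomology of a stratified space to be recovered from its small orbits. The spaces we have in mind are Kac-Moody flag varieties and compact Hamiltonian manifolds. The theories need not have Thom classes.

Let $T$ be a compact torus, and let $X$ be a $T$-space built by attaching disc bundles of complex $T$-vector bundles. The precise hypotheses are in Section~\ref{se:vanishing}. Write $X^{(j)}$ for the union of the orbits of dimension at most $j$. The theorems of Chang and Skjelbred \cite{CS} and of Goresky, Kottwitz and MacPherson \cite{GKM} say that
\begin{equation}\label{eq:classical}
E_T^*(X)\cong\Im\big(E_T^*(X^{(1)})\to E_T^*(X^{(0)})\big)
\end{equation}
when $E$ is rational cohomology. Harada, Henriques and Holm \cite{HHH} proved a version for generalized theories, which gives \eqref{eq:classical} for the $K$-theory and complex cobordism of Kac-Moody flag varieties. Their argument requires the bundles to be $E$-orientable. Without orientations the statement is false, already for the real $K$-theory of $SL(3,\C)/\B$.

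Our main theorem replaces \eqref{eq:classical} by
\begin{equation}\label{eq:main}
E_T^*(X)\cong\Im\big(E_T^*(X^{(2k-1)})\to E_T^*(X^{(k-1)})\big),
\end{equation}
where $k$ is independent of $X$ and of the rank of $T$. No GKM condition is imposed on the weights. The formula holds in the following cases.
\begin{itemize}
\item For $KO_T^*$, with $k=3$.
\item For the Borel theory of any $K(n)$-local spectrum, with $k$ depending only on $n$ and $p$. If $p-1\nmid n$, one may take $k=n^2+1$.
\item For the Borel theory of any spectrum $E$ of finite $MU$-exponent $e(E)$, with $k=e(E)$, if the stabilizers are connected. For $p$-local $E$, disconnected stabilizers are handled by a mod $p$ version of $X^{(j)}$.
\end{itemize}
Here $e(E)$ is the number of steps after which the Adams--Novikov tower of $E$ becomes null. When it is finite, $E$ is called $MU$-nilpotent. The classical formula \eqref{eq:classical} is the height zero member of the second family.

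Nilpotence is also necessary. In Section~\ref{se:converse} we define the optimal bound $d(E)$ for the injectivity statement in \eqref{eq:main}, and prove that
\[
d(E)\le e(E)\le 2\,d(E)
\]
for every spectrum $E$. We deduce that $n^2+1$ is optimal when $p>n^2+1$. Using \cite{BHLS}, we also deduce that no bound exists for the telescopes of height $n\ge2$.

Two limitations should be stated. For $k>1$, formula \eqref{eq:main} reduces the computation to a skeleton of bounded orbit dimension, not to a labeled graph. And the converse is proved with stratified spaces as test objects; we do not know whether flag varieties alone would suffice.

The link between the two subjects is that each step of the orbit filtration raises Adams--Novikov filtration. Section~\ref{se:vanishing} proves the vanishing theorem that expresses this. We derive \eqref{eq:main} in Section~\ref{se:main} and its converse in Section~\ref{se:converse}. Section~\ref{se:flags} treats Kac-Moody flag varieties and Hamiltonian manifolds, and Section~\ref{se:examples} gives three examples that test the bounds.

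\section{The vanishing theorem for stratified spaces}\label{se:vanishing}

Our equivariant cohomology theories are integer graded and represented by $T$-spectra. The \emph{Borel theory} of a spectrum $E$ is $E_T^*(X)=E^*(X_{hT})$, where $X_{hT}=X\times_TET$.

Let $\Lambda=\Hom(T,S^1)$, and fix a prime field $\Bbbk$. For a point $x$ of a $T$-space $X$, let $U_x\subseteq\Lambda\otimes\Bbbk$ be the span of the characters that are trivial on the stabilizer of $x$. Put
\[
X^{(j)}=\{x\in X\mid\dim U_x\le j\},\qquad X^{(-1)}=\emptyset .
\]
For $\Bbbk=\Q$ this is the skeleton of the introduction. For $\Bbbk=\F_p$ it consists of the points whose orbit under the $p$-torsion subgroup $T[p]$ has at most $p^j$ elements. The two agree when all stabilizers are connected. Equivariant maps and homotopies preserve skeleta.

\begin{assumption}\label{as:strat}
The space $X$ is the colimit of a finite or infinite sequence $\emptyset=X_0\subseteq X_1\subseteq\cdots$. Each $X_i$ is obtained from $X_{i-1}$ by attaching a disc bundle $D(V_i)$ along an equivariant map $S(V_i)\to X_{i-1}$. Here $V_i$ is a complex $T$-vector bundle over a connected finite complex $F_i$ with trivial action.
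\end{assumption}

\begin{assumption}\label{as:weights}
Either every $F_i$ is a point, or no weight of any $V_i$ vanishes in $\Lambda\otimes\Bbbk$.
\end{assumption}

Write $V=\bigoplus_\alpha V_\alpha$ for the weight decomposition of such a bundle $V\to F$. A set $B$ of weights is \emph{independent} if it is linearly independent in $\Lambda\otimes\Bbbk$. For such a set, let $H_B\subseteq T$ be the common kernel of its elements. Let $S_B$ be the fiber product over $F$ of the sphere bundles $S(V_\beta)$, $\beta\in B$. Then $T/H_B\cong(S^1)^B$ acts freely on $S_B$, and the quotient $P_B$ is the fiber product of the projective bundles $P(V_\beta)$.

\begin{definition}\label{de:regular}
Let $R_T^*$ be a multiplicative theory with natural multiplicative Thom classes for complex $T$-bundles, and with $R_T^*(pt)$ concentrated in even degrees. A module theory $M_T^*$ over $R_T^*$ is \emph{regular} for $X$ if the maps
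\begin{equation}\label{eq:regular}
R_T^*(pt)\to R_T^*(T/H_B),\qquad M_T^*(F_i)\to M_T^*(S_B)
\end{equation}
are surjective for every $i$ and every independent set $B$ of weights of $V_i$.
\end{definition}

By the Gysin sequence, the second condition says that the Euler classes $e(V_\beta)$ form a regular sequence. It extends the coprimality assumption of \cite{HHH} to independent sets of any size.

\begin{lemma}\label{le:regular}
The theory $M_T^*$ is regular for $X$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\Bbbk=\Q$ and $M_T^*=KU_T^*$.
\item[(b)] $\Bbbk=\Q$ and $M_T^*$ is the Borel theory of a $K(n)$-local module over Morava $E$-theory $E_n$.
\item[(c)] $\Bbbk=\F_p$ and $M_T^*$ is the Borel theory of a $p$-local $MU$-module.
\item[(d)] $\Bbbk=\Q$, all stabilizers in $X$ are connected, and $M_T^*$ is the Borel theory of an $MU$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
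Take $R$ to be $KU$, $E_n$, $MU_{(p)}$ and $MU$, respectively. The argument for the second map in \eqref{eq:regular} also covers the first, on taking $M=R$ and line bundles over a point. Write $F=F_i$.

Extend $B$ to a list of characters that is a basis of $\Lambda\otimes\Bbbk$. In case (d), the group $H_B$ is the stabilizer of a point of $X$ and is therefore connected, so we may choose a basis of $\Lambda$. The list defines an isogeny $T\to\bar T=(S^1)^B\times T'$. The action on $S_B$ factors through $\bar T$, with $T'$ acting trivially. Thus $M_{\bar T}^*(S_B)=M_{T'}^*(P_B)$. By the projective bundle theorem, this group is spanned by products of classes from $M_{T'}^*(F)$ with monomials in the Euler classes of the characters in $B$. Hence $M_{\bar T}^*(F)\to M_{\bar T}^*(S_B)$ is onto.

To return to $T$, it suffices to find $b_1,\dots,b_s\in R_T^0(pt)$ such that
\begin{equation}\label{eq:LH}
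M_{\bar T}^*(Y)^{\oplus s}\to M_T^*(Y),\qquad(y_l)\mapsto\textstyle\sum b_ly_l,
\end{equation}
is bijective when $Y$ is a point. Bijectivity then follows for $Y=F$ by induction on cells, and for $Y=S_B$ by the Gysin sequences.

In case (a), take coset representatives for the character lattice of $\bar T$ in $\Lambda$. In cases (c) and (d), take $b_1=1$: the isogeny has degree prime to $p$ in the first case and is an isomorphism in the second.

In case (b), choose coordinates in which the isogeny is a product of power maps $z\mapsto z^d$. Modulo the maximal ideal $\mathfrak m$ of $\pi_0E_n$, the series $[d](x)$ is a unit times $x^h$, with $h=p^{nv_p(d)}$. Let the $b_l$ be the monomials in which each variable has exponent less than the corresponding $h$. They define a map of free $E_n$-modules
\[
E_n\wedge BT_+\to\textstyle\bigvee_l E_n\wedge B\bar T_+ .
\]
By Weierstrass preparation, the dual of the induced map on homotopy modulo $\mathfrak m$ is bijective. So the map is an isomorphism on homotopy modulo $\mathfrak m$, and hence a $K(n)$-equivalence. Taking $E_n$-module maps into $M$ gives \eqref{eq:LH}.
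\end{proof}

We can now state the result of this section.

\begin{theorem}\label{th:vanishing}
Let $X$ satisfy Assumptions~\ref{as:strat} and~\ref{as:weights}, and let $M_T^*$ be regular for $X$. Then for every $j\ge0$ the restriction map
\[
M_T^*(X,X^{(j)})\to M_T^*(X,X^{(j-1)})
\]
is zero.
\end{theorem}

We first treat a single stratum.

\begin{lemma}\label{le:stratum}
Let $V\to F$ be one of the bundles $V_i\to F_i$. Put $D=D(V)$ and $N^j=S(V)\cup D^{(j)}$. Then $M_T^*(D,N^j)\to M_T^*(D,N^{j-1})$ is zero for $j\ge0$.
\end{lemma}

\begin{proof}
The support of $v\in V$ is the set of weights $\alpha$ with $v_\alpha\ne0$, and it spans $U_v$. Order the weights. For $v\notin N^j$, let $B(v)$ be the lexicographically least independent subset of size $j+1$ of the support of $v$. List the independent sets of size $j+1$ in decreasing order as $B_1>\dots>B_t$, and put
\[
Y_0=N^j,\qquad Y_l=Y_{l-1}\cup\{v\in D\setminus N^j\mid B(v)=B_l\}.
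\]
Then $Y_t=D$. Shrinking the support of $v$ either moves $v$ into $N^j$ or weakly increases $B(v)$. So each $Y_l$ is the union of $S(V)$ with the disc bundles of some sums of weight bundles.

The set $B(v)$ is computed by the greedy algorithm. Hence $B(v)=B$ if and only if $v_\beta\neq0$ for all $\beta\in B$, and $v_\alpha=0$ for each $\alpha\notin B$ that precedes $\max B$ and lies outside the span of the elements of $B$ preceding it. The remaining components are unrestricted; let $W_B$ be the sum of their weight bundles. It follows that
\begin{equation}\label{eq:layers}
Y_l/Y_{l-1}\cong\Sigma^{j+1}Th(W_{B_l}\to S_{B_l}).
\end{equation}

Each $V_\alpha$ is pulled back from a complex Grassmannian. So $V$ and its filtration are pulled back from a bundle $\tilde V$, with the same weights, over a product of Grassmannians. We mark the objects attached to $\tilde V$ with a tilde. The space $\tilde P_B$ has only even cells, so $\tilde S_B$ is built from cells $T/H_B\times D^{2a}$. By \eqref{eq:regular}, $R_T^*(\tilde S_B)$ is even.

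By \eqref{eq:layers}, all the groups $R_T^*(\tilde Y_l,\tilde Y_{l'})$ are therefore concentrated in degrees congruent to $j+1$ modulo $2$. Consequently the suspended Thom class of the $l$-th layer extends to a class $\tilde z_l\in R_T^*(\tilde D,\tilde Y_{l-1})$. The group $R_T^*(\tilde D,\tilde N^{j-1})$ has the opposite parity. This follows from the same argument for $j-1$, or from the Thom isomorphism when $j=0$. Thus $\tilde z_l$ restricts to zero in that group. Its pullback $z_l\in R_T^*(D,Y_{l-1})$ restricts to the Thom class on $(Y_l,Y_{l-1})$ and to zero on $(D,N^{j-1})$.

Now let $y\in M_T^*(D,Y_{l-1})$. By \eqref{eq:layers}, the Thom isomorphism and regularity, there is $m\in M_T^*(F)$ such that $y$ and $z_lm$ agree on $(Y_l,Y_{l-1})$. Then $y-z_lm$ comes from $M_T^*(D,Y_l)$. Repeating this for $l=1,\dots,t$ writes every class in $M_T^*(D,N^j)$ as $\sum z_lm_l$. Each term restricts to zero on $(D,N^{j-1})$.
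\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vanishing}]
Put $Z^j(X)=M_T^*(X,X^{(j-1)})$ and $C^j(X)=M_T^*(X^{(j)},X^{(j-1)})$. These fit into a long exact sequence
\begin{equation}\label{eq:triple}
\cdots\to Z^{j+1}(X)\to Z^j(X)\to C^j(X)\xrightarrow{\ \delta\ }Z^{j+1}(X)\to\cdots .
\end{equation}
We prove the following two statements by induction on $j$, for all $X$ as in the theorem and all $i$.
\begin{enumerate}
\item[$(\mathrm A_j)$] $Z^j(X_i)\to Z^j(X_{i-1})$ is surjective.
\item[$(\mathrm B_j)$] $Z^j(X_i)\to C^j(X_i)$ is injective.
\end{enumerate}

We begin with $(\mathrm A_0)$. Suppose no weight vanishes in $\Lambda\otimes\Bbbk$. Regularity for singletons shows that multiplication by $e(V_i)$ is injective on $M_T^*(F_i)$. As in \cite[Theorem~2.3]{HHH}, this map factors as
\[
M_T^*(F_i)\cong M_T^*(X_i,X_{i-1})\to M_T^*(X_i)\to M_T^*(F_i),
\]
so the long exact sequence of the pair breaks into short exact sequences.

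Suppose instead that the $F_i$ are points. Then $R_T^*(X_i)\to R_T^*(X_{i-1})$ is onto by parity. If $M_T^*(X_{i-1})$ is spanned by $R_T^*(X_{i-1})\cdot M_T^*(pt)$, then $M_T^*(X_i)\to M_T^*(X_{i-1})$ is onto. Its kernel consists of multiples of the Thom class, so the spanning property passes to $X_i$. Induction on $i$ completes the proof of $(\mathrm A_0)$.

Next assume $(\mathrm A_j)$. For a subspace $U\subseteq\Lambda\otimes\Bbbk$, let $X[U]=\{x\mid U_x\subseteq U\}$. This is the fixed set of the common kernel of the characters whose images lie in $U$. It is stratified by the sums of the weight bundles of the $V_i$ with weights in $U$, so it also satisfies the hypotheses of the theorem. By excision,
\[
C^j(X_i)=\bigoplus_{\dim U=j}Z^j(X_i[U]),
\]
with finitely many nonzero terms. Applying $(\mathrm A_j)$ to the spaces $X[U]$, we find that $C^j(X_i)\to C^j(X_{i-1})$ is onto. We thus have a commutative diagram with exact rows
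\[
\begin{array}{ccccccccc}
0&\to&M_T^*(D,N^{j-1})&\to&Z^j(X_i)&\to&Z^j(X_{i-1})&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&M_T^*(N^j,N^{j-1})&\to&C^j(X_i)&\to&C^j(X_{i-1})&\to&0.
\end{array}
\]
The left arrow is injective by Lemma~\ref{le:stratum}. Induction on $i$ gives $(\mathrm B_j)$.

By $(\mathrm B_j)$, the map $\delta$ in \eqref{eq:triple} is onto for $X_{i-1}$. Since $C^j(X_i)\to C^j(X_{i-1})$ is onto, $(\mathrm A_{j+1})$ follows. This closes the induction.

Statement $(\mathrm B_j)$ is the theorem for $X_i$. The statements $(\mathrm A_j)$ remove the $\lim^1$ terms from the Milnor sequences, so $Z^j(X)=\varprojlim Z^j(X_i)$ for all $j$. The theorem for $X$ follows.
\end{proof}

\section{The description of $E_T^*(X)$}\label{se:main}

We pass from oriented theories to general ones by resolving them.

\begin{definition}
A \emph{regular resolution of length $k$} of a theory $E_T^*$ is a sequence of maps of representing spectra
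\[
E^{[k]}\to\dots\to E^{[1]}\to E^{[0]}=E
\]
whose composite is null, and in which the cofiber of each map is regular for $X$.
\end{definition}

\begin{theorem}\label{th:main}
Let $X$ satisfy Assumptions~\ref{as:strat} and~\ref{as:weights}, and let $E_T^*$ have a regular resolution of length $k$. Then:
\begin{enumerate}
\item the restriction $E_T^*(X)\to E_T^*(X^{(k-1)})$ is injective;
\item for every $j\ge0$, a class in $E_T^*(X^{(j)})$ extends to $X$ if and only if it extends to $X^{(j+k)}$.
\end{enumerate}
In particular, restriction gives an isomorphism
\[
E_T^*(X)\cong\Im\big(E_T^*(X^{(2k-1)})\to E_T^*(X^{(k-1)})\big).
\]
It is an isomorphism of rings if $E_T^*$ is multiplicative.
\end{theorem}

\begin{remark}
Here is how Theorems~\ref{th:vanishing} and~\ref{th:main} relate to earlier work.
\begin{enumerate}
\item[A.] The case $k=1$ is the Chang--Skjelbred lemma \cite{CS}. For generalized theories it goes back to \cite{HHH}. Bai and Pomerleano \cite{BP} study Hamiltonian manifolds in complex oriented theories, and prove the lemma for Morava $K$-theory.
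\item[B.] Theorem~\ref{th:vanishing} is equivalent to exactness of the Atiyah--Bredon sequence. This is due to Atiyah \cite{At74} for $K$-theory and to Bredon \cite{Br} for rational cohomology. Franz and Puppe \cite{FP} treated other coefficients, and we take the mod $p$ skeleta from their work; see also the survey \cite{Fr}. What we need in addition is exactness for arbitrary module theories, with no finiteness or freeness hypothesis.
\item[C.] That an iterated circle transfer raises Adams--Novikov filtration is classical; see \cite{Po} and its references. We use the same phenomenon for the whole orbit filtration.
\item[D.] The deduction of Theorem~\ref{th:main} from Theorem~\ref{th:vanishing} is an instance of the ghost lemma \cite{Ch}. Our terminology for exponents follows Mathew \cite{Ma}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $y$ be a class on $(X,X^{(j)})$ in the theory $E^{[s]}$, where $j\ge0$ and $s<k$. By Theorem~\ref{th:vanishing}, its restriction to $(X,X^{(j-1)})$ maps to zero in the cofiber of $E^{[s+1]}\to E^{[s]}$. That restriction therefore lifts to $E^{[s+1]}$. After $k$ such steps, we find that
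\begin{equation}\label{eq:ksteps}
E_T^*(X,X^{(j+k)})\to E_T^*(X,X^{(j)})\quad\text{is zero for all }j\ge-1,
\end{equation}
because its image lifts to $E^{[k]}$. The case $j=-1$ is the first assertion.

For the second, let $y\in E_T^*(X^{(j+k)})$. The obstruction to extending $y|_{X^{(j)}}$ over $X$ is its coboundary in $E_T^{*+1}(X,X^{(j)})$. This is the image of the coboundary of $y$ under the map in \eqref{eq:ksteps}, so it vanishes. The final formula combines the first assertion with the case $j=k-1$ of the second.
\end{proof}

It remains to construct resolutions. Let $\Sp$ be the sphere spectrum and $I$ the fiber of the unit $\Sp\to MU$. The \emph{$MU$-exponent} $e(E)$ of a spectrum $E$ is the least $k$ such that $I^{\wedge k}\wedge E\to E$ is null. It is finite exactly when $E$ lies in the thick subcategory generated by $MU$-modules \cite[\S2]{Ma}.

We use three known results. The first is the equivariant Wood theorem \cite[Theorem~9.8]{MNN}: the cofiber of $\eta:\Sigma KO_T\to KO_T$ is $KU_T$. The second is the theorem of Hopkins and Ravenel \cite[Chapter~8]{Ra92}: the $E(n)$-local sphere $L_n\Sp$ lies in the thick subcategory generated by $E_n$-modules. The third is due to Devinatz and Hopkins \cite{DH}: for any spectrum $Y$, the $K(n)$-local $E_n$-based Adams spectral sequence for $(L_{K(n)}\Sp)^*(Y)$ has $E_2$-term $H_c^s(\mathbb G_n;E_n^*Y)$, where $\mathbb G_n$ is the extended Morava stabilizer group.

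\begin{proposition}\label{pr:resolutions}
Regular resolutions of length $k$ exist in the following cases.
\begin{enumerate}
\item[(a)] $\Bbbk=\Q$, $E_T^*=KO_T^*$ and $k=3$.
\item[(b)] $\Bbbk=\Q$, $E_T^*$ is the Borel theory of a $K(n)$-local spectrum, and $k=k(n,p)$ depends only on $n$ and $p$. If $p-1\nmid n$, then $k(n,p)=n^2+1$ is allowed.
\item[(c)] $\Bbbk=\F_p$ and $E_T^*$ is the Borel theory of a $p$-local spectrum with $e(E)\le k$.
\item[(d)] $\Bbbk=\Q$, all stabilizers in $X$ are connected, and $E_T^*$ is the Borel theory of a spectrum with $e(E)\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case the cofibers will be regular by the corresponding part of Lemma~\ref{le:regular}.

For (a), take $E^{[s]}=\Sigma^sKO_T$, with the maps given by $\eta$. The cofibers are suspensions of $KU_T$. The composite is null because $\eta^3\in\pi_3KO=0$.

For (c) and (d), take $E^{[s]}=I^{\wedge s}\wedge E$. The cofibers are the $MU$-modules $MU\wedge I^{\wedge s}\wedge E$.

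For (b), let $\bar I$ be the fiber of $\Sp\to E_n$, and take $E^{[s]}=L_{K(n)}(\bar I^{\wedge s}\wedge E)$. The cofibers are $K(n)$-local $E_n$-modules. It suffices to find $k$ such that the map
\[
\theta_k:\bar I^{\wedge k}\to L_{K(n)}\Sp
\]
is null. The Hopkins--Ravenel theorem gives this for all large $k$.

Suppose $p-1\nmid n$. The stabilizer group then has cohomological dimension $n^2$ at $p$ \cite[\S6.2]{Ra86}. The Galois quotient of $\mathbb G_n$ acts semilinearly and contributes no higher cohomology. So the spectral sequence above vanishes for $s>n^2$, and the associated filtration is constant from $s=n^2+1$ on. It is eventually zero, since $\theta_k$ is null for large $k$. Hence every map into $L_{K(n)}\Sp$ of filtration at least $n^2+1$ is null. This applies to $\theta_{n^2+1}$.
\end{proof}

\begin{remark}
In case (b), apply the first part of Theorem~\ref{th:main} with $E$ the $K(n)$-localization of the cofiber of $X^{(k-1)}_{hT}\to X_{hT}$. The map from $X_{hT}$ to this spectrum is null. Thus $L_{K(n)}\Sigma^\infty_+X_{hT}$ is a retract of $L_{K(n)}\Sigma^\infty_+X^{(k-1)}_{hT}$.
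\end{remark}

\section{The converse}\label{se:converse}

We now show that the injectivity statement alone forces nilpotence. Take $\Bbbk=\Q$. A \emph{test space} is a space with an action of some torus, built from finitely many discs in complex representations, and having connected stabilizers. Test spaces satisfy Assumptions~\ref{as:strat} and~\ref{as:weights}.

\begin{definition}
For a nonzero spectrum $E$, let $d(E)\in\{1,2,\dots,\infty\}$ be the least $k$ such that
\[
(E\wedge Y)_T^*(X)\to(E\wedge Y)_T^*(X^{(k-1)})
\]
is injective for every test space $X$ and every finite spectrum $Y$ of coefficients.
\end{definition}

\begin{theorem}\label{th:converse}
For every nonzero spectrum $E$,
\[
d(E)\le e(E)\le2\,d(E).
\]
In particular, $d(E)$ is finite if and only if $E$ is $MU$-nilpotent. Moreover, $d(E)>s$ whenever $\pi_*E$ has a nonzero element of Adams--Novikov filtration at least $s$.
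\end{theorem}

The proof realizes the finite stages of $I\to\Sp$ by circle actions. Let $\gamma$ be the tautological bundle over $F=Gr_m(\C^{2m})$. Let $\iota_m:J_m\to\Sp$ be the fiber of the inclusion of the bottom cell $\Sp\to\Sigma^{-2m}Th(\gamma)$. The map $I\to\Sp$ is the homotopy colimit of the $\iota_m$.

\begin{lemma}\label{le:circle}
For each $m$ there are a based test space $Z$ for the circle, an integer $a$, and a stable equivalence $\Sigma^{-a}Z\simeq J_m$, under which $\iota_m$ factors stably through the quotient map
\[
Z\to(Z/Z^{(0)})/S^1 .
\]
\end{lemma}

\begin{proof}
The stunted projective space $\CP^{N+m^2}/\CP^{N-1}$ is the Thom space of $N$ copies of the hyperplane bundle over $\CP^{m^2}$. The group $J(\CP^{m^2})$ is finite \cite{At61}. We may therefore choose $N\ge m$ so that this Thom space retracts stably onto its bottom cell $S^{2N}$.

Let $\xi=\gamma\oplus\C^{N-m}$, with the circle acting by scalars. Put $Z=Th(\xi)/S^{2N}$, where $S^{2N}$ lies over the $0$-cell of $F$. Each other Schubert cell of $F$ contributes a disc in a representation $\C^b\oplus\C^N$, with weights $0$ and $1$ on the two summands. So $Z$ is a test space. Under the evident equivalence $\Sigma^{-2N-1}Z\simeq J_m$, the map $\iota_m$ is, up to sign, the connecting map $\partial:Z\to S^{2N+1}$.

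Let $Q=P(\xi\oplus\C)$ and $P=P(\xi)$. Let $Q_0=\CP^N$ and $P_0=\CP^{N-1}$ be their fibers over the $0$-cell. Then $Q/(P\cup Q_0)=Z$, and there is a cofiber sequence
\begin{equation}\label{eq:cofiber}
P/P_0\vee S^{2N}\to Q/P_0\to Z\xrightarrow{(\delta,\partial)}\Sigma(P/P_0)\vee S^{2N+1}.
\end{equation}
The space $Q$ is obtained by attaching $D(\xi)$ to $P$ along the projection $S(\xi)\to P$. So, up to sign, $\delta$ is given by $v\mapsto(|v|,[v])$. This map is circle invariant and sends the zero section to the base point. It therefore factors through $(Z/Z^{(0)})/S^1$.

The manifold $Q$ has dimension $2(N+m^2)$. Its hyperplane bundle is thus classified by a map $Q\to\CP^{N+m^2}$, which we may take to be the standard inclusion on $Q_0$. Pass to quotients and compose with the stable retraction. This gives a stable map $Q/P_0\to S^{2N}$ whose restriction to $P/P_0\vee S^{2N}$ has the form $(\varphi,\mathrm{id})$. By \eqref{eq:cofiber}, we get $\Sigma\varphi\circ\delta+\partial=0$. Hence $\partial$ factors through $\delta$.
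\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
We have $e(E\wedge Y)\le e(E)$ for every $Y$. So $d(E)\le e(E)$ by Theorem~\ref{th:main} and Proposition~\ref{pr:resolutions}(d).

Suppose $k=d(E)$ is finite. Fix $m$, take $Z$ from Lemma~\ref{le:circle}, and let $T=(S^1)^k$ act on $X=Z^{\wedge k}$. This is a test space. Its skeleton $X^{(k-1)}$ consists of the points with at least one fixed coordinate. By the lemma, $\iota_m^{\wedge k}$ factors stably through $(X/X^{(k-1)})/T$.

Let $f:Y\to E$ be a map from a finite spectrum, and let $Y^\vee$ be the dual of $Y$. We may regard
\begin{equation}\label{eq:test}
\iota_m^{\wedge k}\wedge f:J_m^{\wedge k}\wedge Y\to E
\end{equation}
as a class in $(E\wedge Y^\vee)^*(X)$. It is pulled back along
\[
X\to X_{hT}\to(X/X^{(k-1)})/T .
\]
The intermediate class on $X_{hT}$ vanishes on $X^{(k-1)}_{hT}$, so it is zero by the definition of $d(E)$. Thus \eqref{eq:test} is null.

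Every map from a finite spectrum to $I^{\wedge k}\wedge E$ factors through some $J_m^{\wedge k}\wedge Y$. Hence $I^{\wedge k}\wedge E\to E$ is a phantom map. In particular it is zero on homotopy groups, which proves the last assertion.

Phantom maps are those that induce zero in every homology theory, so they remain phantom after smashing with any spectrum. The composite of two phantom maps is null. Both facts are in \cite{ChS}. Therefore $I^{\wedge2k}\wedge E\to I^{\wedge k}\wedge E\to E$ is null, and $e(E)\le2k$.
\end{proof}

\section{Kac-Moody flag varieties}\label{se:flags}

Let $\G$ be a complex Kac-Moody group, not necessarily symmetrizable, and let $\P$ be a parabolic subgroup. Let $T$ be any compact torus acting on $\G/\P$ through the maximal torus of $\G$. The Bruhat decomposition builds $\G/\P$ from discs in complex representations \cite[\S5]{HHH}. Listing the cells by dimension verifies Assumption~\ref{as:strat} with all $F_i$ points. So Assumption~\ref{as:weights} holds for every $\Bbbk$.

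The skeleta can be read off from the roots. The cell of a minimal coset representative $w$ is the sum of the root lines indexed by the inversions of $w$. It meets $X^{(j)}$ in the union of those coordinate subspaces whose roots span at most $j$ dimensions in $\Lambda\otimes\Bbbk$. For the maximal torus and $\Bbbk=\Q$, the one-skeleton is the union of two-spheres described by the GKM graph.

Now let $X$ be a closed Hamiltonian $T$-manifold, such as a smooth projective variety with a torus action. A generic component of the moment map is a Morse--Bott function with critical set $X^T$ \cite{Ki}. Its negative normal bundles are complex $T$-bundles with nonzero weights. So $X$ is equivariantly homotopy equivalent to a space satisfying both assumptions with $\Bbbk=\Q$. Theorem~\ref{th:main} and Proposition~\ref{pr:resolutions} now give the following.

\begin{theorem}\label{th:flags}
Let $X$ be a Kac-Moody flag variety or a closed Hamiltonian $T$-manifold, and let $X^{(j)}$ be the union of its orbits of dimension at most $j$. Then
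\[
KO_T^*(X)\cong\Im\big(KO_T^*(X^{(5)})\to KO_T^*(X^{(2)})\big).
\]
If $E$ is $K(n)$-local at a prime $p$ with $p-1\nmid n$, then
\[
E_T^*(X)\cong\Im\big(E_T^*(X^{(2n^2+1)})\to E_T^*(X^{(n^2)})\big).
\]
A class on the fixed set extends to $X$ as soon as it extends to $X^{(3)}$ in the first case, and to $X^{(n^2+1)}$ in the second. When $p-1\mid n$, the same statements hold with $n^2$ replaced by a constant depending only on $n$ and $p$. \qed
\end{theorem}

\begin{remark}
With the mod $p$ skeleta, \eqref{eq:main} holds on all Kac-Moody flag varieties for every $p$-local $MU$-nilpotent spectrum. By the Hopkins--Ravenel theorem this includes all $E(n)$-local spectra, with the common bound $k=e(L_n\Sp)$. An example is $TMF_{(p)}$.
\end{remark}

\section{Examples}\label{se:examples}

\subsection{Real $K$-theory of the flag variety of $SL(3,\C)$}

We show that the two-dimensional orbits in Theorem~\ref{th:flags} are needed. Let $X=SL(3,\C)/\B$, with the action of the adjoint torus. The open cell is the representation $V$ with weights $\alpha$, $\beta$ and $\alpha+\beta$. The map
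\[
h:V\to\C\times\R^2,\qquad h(z)=\big(z_1z_2\bar z_3,\ |z_1|^2-|z_3|^2,\ |z_2|^2-|z_3|^2\big),
\]
is proper and invariant. The preimage of the regular value $(1,0,0)$ is one free orbit. Collapsing the complement of a small ball about this value gives an invariant map $X\to S^V\to S^4$ that is constant on $X^{(1)}$. Let $y\in KO_T^4(X)$ be the pullback of the generator of $\widetilde{KO}{}^4(S^4)$. Then $y$ vanishes on $X^{(1)}$.

Nonequivariantly, the map $S^6\to S^4$ is represented by the orbit with an invariant normal framing. The sum of the weights of $V$ is divisible by $2$, so $V$ is a spin representation. The framing therefore induces the Lie group spin structure on the orbit, which represents $\eta^2$. This element is nonzero in $\widetilde{KO}{}^4(S^6)$. The flag manifold is stably parallelizable, so its top cell splits off stably. Hence $y\neq0$.

\subsection{Height $n$ at large primes}

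Suppose $n\ge1$ and $p>n^2+1$. Choose a generalized Moore spectrum $Y$ with
\[
BP_*Y=BP_*/(p^{i_0},v_1^{i_1},\dots,v_{n-1}^{i_{n-1}}),
\]
which exists by \cite{HS}. Put $E=L_nY=L_{K(n)}Y$. Then $BP_*E=v_n^{-1}BP_*Y$ \cite{Ra92}. This comodule surjects onto $A=v_n^{-1}BP_*/(p,\dots,v_{n-1})$, and has a finite filtration whose quotients are shifts of $A$.

The groups $\Ext^s_{BP_*BP}(BP_*,A)$ vanish for $s>n^2$ and are nonzero for $s=n^2$ \cite[\S\S6.1--6.2]{Ra86}. The long exact sequences give the same two statements for $BP_*E$. The internal degrees are divisible by $2p-2$, so the first possible Adams--Novikov differential is $d_{2p-1}$. As $2p-1>n^2$, the spectral sequence collapses. It converges because $E$ is $MU$-nilpotent. Thus $\pi_*E$ has a nonzero element of filtration $n^2$.

Theorem~\ref{th:converse} gives $d(E)>n^2$. Combining this with Theorem~\ref{th:main} and Proposition~\ref{pr:resolutions}(b), we obtain
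\[
d(E)=n^2+1 .
\]
So some $K(n)$-local theory has a nonzero class, on a test space, that vanishes on the union of all orbits of dimension less than $n^2$.

\subsection{Telescopes}

Let $Y$ be a finite $p$-local spectrum of type $n\ge1$, and let $\mathrm{Tel}(n)$ be the mapping telescope of a $v_n$-self map. The telescope conjecture at height $n$ asserts that $\mathrm{Tel}(n)\to L_nY$ is an equivalence.

\begin{proposition}
The telescope conjecture holds at height $n$ if and only if $d(\mathrm{Tel}(n))$ is finite.
\end{proposition}

\begin{proof}
If the conjecture holds, then $\mathrm{Tel}(n)$ is $E(n)$-local and so $MU$-nilpotent. Theorem~\ref{th:converse} shows that $d(\mathrm{Tel}(n))$ is finite.

Conversely, suppose $d(\mathrm{Tel}(n))$ is finite. By Theorem~\ref{th:converse}, $\mathrm{Tel}(n)$ is a retract of a finite extension of the spectra $MU\wedge I^{\wedge s}\wedge\mathrm{Tel}(n)$. The localization theorem gives $MU\wedge\mathrm{Tel}(n)\simeq MU\wedge L_nY$, and $L_n$ is smashing \cite{Ra92}. So these spectra are $E(n)$-local, and hence so is $\mathrm{Tel}(n)$. Thus $\mathrm{Tel}(n)\simeq L_n\mathrm{Tel}(n)\simeq L_nY$.
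\end{proof}

Burklund, Hahn, Levy and Schlank \cite{BHLS} disproved the conjecture for all $n\ge2$ at every prime. For these heights, no bound on the dimension of the orbits suffices to detect telescopic equivariant cohomology, although one bound suffices for all $K(n)$-local theories. Since $e(\mathrm{Tel}(2))\le e(\Sp)$, there is no bound for stable cohomotopy either.

\begin{thebibliography}{BHLS}

\bibitem[At61]{At61} M.~F. Atiyah, Thom complexes, {\em Proc. London Math. Soc.} 11 (1961).

\bibitem[At74]{At74} M.~F. Atiyah, {\em Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem[BP]{BP} S. Bai and D. Pomerleano, Equivariant formality in complex-oriented theories, arXiv:2405.05821.

\bibitem[Br]{Br} G.~E. Bredon, The free part of a torus action and related numerical equalities, {\em Duke Math. J.} 41 (1974).

\bibitem[BHLS]{BHLS} R. Burklund, J. Hahn, I. Levy and T. Schlank, $K$-theoretic counterexamples to Ravenel's telescope conjecture, arXiv:2310.17459.

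\bibitem[CS]{CS} T. Chang and T. Skjelbred, The topological Schur lemma and related results, {\em Ann. of Math.} 100 (1974).

\bibitem[Ch]{Ch} J.~D. Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, {\em Adv. Math.} 136 (1998).

\bibitem[ChS]{ChS} J.~D. Christensen and N.~P. Strickland, Phantom maps and homology theories, {\em Topology} 37 (1998).

\bibitem[DH]{DH} E.~S. Devinatz and M.~J. Hopkins, Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups, {\em Topology} 43 (2004).

\bibitem[Fr]{Fr} M. Franz, The Chang--Skjelbred lemma and generalizations, arXiv:2306.05165.

\bibitem[FP]{FP} M. Franz and V. Puppe, Exact sequences for equivariantly formal spaces, arXiv:math/0307112.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, Equivariant cohomology, Koszul duality, and the localization theorem, {\em Invent. Math.} 131 (1998).

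\bibitem[HHH]{HHH} M. Harada, A. Henriques and T.~S. Holm, Computation of generalized equivariant cohomologies of Kac-Moody flag varieties, {\em Adv. Math.} 197 (2005).

\bibitem[HS]{HS} M.~J. Hopkins and J.~H. Smith, Nilpotence and stable homotopy theory II, {\em Ann. of Math.} 148 (1998).

\bibitem[Ki]{Ki} F.~C. Kirwan, {\em Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Ma]{Ma} A. Mathew, Examples of descent up to nilpotence, arXiv:1701.01528.

\bibitem[MNN]{MNN} A. Mathew, N. Naumann and J. Noel, Nilpotence and descent in equivariant stable homotopy theory, {\em Adv. Math.} 305 (2017).

\bibitem[Po]{Po} G. Powell, On the double transfer and the $f$-invariant, arXiv:1005.0918.

\bibitem[Ra86]{Ra86} D.~C. Ravenel, {\em Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Ra92]{Ra92} D.~C. Ravenel, {\em Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies 128, Princeton University Press, 1992.

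\end{thebibliography}

\end{document}
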